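\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dist}{\operatorname{dist}}

\title{Dispersing particles on graphs of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the dispersion process of \cite{CRRS} has a sharp threshold at density $1/2$ on every connected graph in which most degrees are large. On lattices of large degree, we show that $n$ particles come to rest on a set that is close to a uniformly random subset of a ball of volume $2n$. Both results hold for any order of toppling.
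\end{abstract}

\section{Introduction}
The dispersion process of Cooper, McDowell, Radzik, Rivera and Shiraga \cite{CRRS} starts with $n\geq 2$ particles on one vertex $o$ of a connected graph $G$. A vertex holding two or more particles may \emph{topple}, which sends each of them to an independent, uniformly random neighbour. (This is also the rule of Manna's sandpile \cite{Manna}.) A particle that is alone is \emph{happy}, as is its vertex, and the process stops once all particles are happy. In \cite{CRRS}, every vertex that can topple does so at every step. Following Frieze and Pegden \cite{FP}, we let an adversary who sees the past pick, at each step, any nonempty set of such vertices to topple together. We call the adversary's strategy a \emph{schedule}.

On the complete graph and the star with $N$ vertices, \cite{CRRS} showed that the running time jumps from logarithmic to exponential at $n\approx N/2$. They asked whether such a threshold is a general phenomenon, and defined the \emph{dispersion number} of a family of graphs as the largest density of particles that disperses in polynomial expected time. For the hypercube their results cover $n=o(\sqrt N)$. De Ambroggio, Makai and Panagiotou \cite{DMP} studied the critical window on the complete graph, and Hallmann, Lakis and Makai \cite{HLM} recently proved the same transition for the random graph $G_{N,1/2}$. We show that the threshold is at $N/2$ as soon as most degrees are large. No expansion, regularity or symmetry is needed.

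\begin{theorem}\label{threshold}
There is an absolute constant $C$ such that the following hold for every connected graph $G$ with $N$ vertices and every schedule. Let $\alpha=\frac1N\sum_x 1/\deg x$.
\begin{enumerate}[(a)]
\item If $n\leq N/2$, the expected number of steps is at most $N^6$.
\item If $n\leq N$ and $\eps\geq\alpha^{1/20}$, then with probability at least $1-e^{-\eps^2N}$ there are at most $(\frac12+C\eps)N$ happy particles after each of the first $e^{\eps^2N}$ steps. In particular, if $n>(\frac12+C\eps)N$ then with this probability the process is still running after these steps.
\item If $G$ is $D$-regular, $D\geq2$, and $n\leq(\frac12+\frac1{7D^2})N$, the expected number of steps is $O(N^7)$.
\end{enumerate}
\end{theorem}

Part (b) is the main assertion. Together with (a), it shows that the dispersion number is $1/2$ whenever $\alpha\to0$. Examples are the hypercube, tori of growing dimension, and the giant component of $G_{N,p}$ with $Np\to\infty$. By (c), connected $D$-regular graphs have their threshold at $(\frac12+o(1))N$ if and only if $D\to\infty$.

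On an infinite graph the question is where the particles end up. On the line, \cite{CRRS} proved that they finish within distance $O(n\log n)$ of the origin, and \cite{FP} improved this to $O(n)$. For lattices of large degree we find the shape, the density and the local structure of the final set, up to an error that vanishes as the degree grows.

Let $\cS\subset\Z^d\setminus\{0\}$ be a symmetric generating set of size $D$, and join each $x\in\Z^d$ to $x+\cS$. Put $\Sigma=\frac1D\sum_{e\in\cS}ee^{\mathsf T}$ and $\|x\|^2=x^{\mathsf T}\Sigma^{-1}x$. Let $B\subset\mathbb R^d$ be the ball of this norm that is centred at $0$ and has volume $2$.

\begin{theorem}\label{shape}
There is an absolute constant $C$ such that the following holds for all fixed $d\geq1$ and $\cS$, and every schedule, as $n\to\infty$. Start $n$ particles at the origin. Then w.h.p.\ the process stops, and its final occupied set $\cO$ can be coupled with a uniformly random subset $Z_0$ of $\Z^d\cap n^{1/d}B$ so that w.h.p.
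\[
|\cO\,\triangle\, Z_0|\leq CD^{-1/20}n.
\]
\end{theorem}

For the usual lattice in high dimension, $B$ is a Euclidean ball. On the line with jumps $\pm1,\dots,\pm L$ for large $L$, the particles essentially occupy a random half of $[-n,n]$. In the plane with long jumps having the symmetries of the square, they occupy a random half of a disc.

The closest results we know concern abelian models. Junge, Kaufman and Meisel \cite{JKM} found the limit of the critical density of activated random walk as $d\to\infty$. For Dhar's abelian version \cite{Dhar} of Manna's model, Campailla, Forien and Taggi \cite{CFT} proved that the critical density is below $1$, and convergence to $1/2$ for long jumps was seen numerically by Wiese \cite{Wiese}. The proofs in \cite{JKM,CFT} rely on the outcome being independent of the order of topplings, which fails for dispersion. We use instead a first moment count of the possible numbers of jumps from each vertex. Counts of this general kind appear for activated random walk in \cite{BGH,FG} and for interfaces in \cite{DS}. Ours uses only conservation of particles, so it is blind to the schedule.

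\begin{remark}
We have not optimised the exponent $1/20$. For a fixed lattice, such as the nearest-neighbour line or plane, we do not prove that the final density converges, and Theorem \ref{shape} does not control the furthest particle. Also, (a) gives polynomial time, as the definition of the dispersion number requires, and not the logarithmic time known for $K_N$ and $G_{N,1/2}$.
\end{remark}

\section{Proof of Theorem \ref{threshold}}
Write $P(x,y)=1/\deg x$ if $x\sim y$, and $P(x,y)=0$ otherwise. By conditioning on the adversary's private randomness, we may assume that the schedule is a function of the past. Once the process stops we keep its configuration fixed.

A \emph{move} is one jump of one particle. We perform each step one move at a time, with the moves of each toppling made consecutively. Let $X_1,\dots,X_n$ be the current positions and $\eta(x)$ the number of particles at $x$. For a move from $x$, let $j=\eta(x)-1$ be the number of other particles at $x$ just before it. If a vertex topples with $k\geq2$ particles, then
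\begin{equation}\label{company}
\text{its $k$ moves have, in order, } j\geq k-1,\ j\geq k-2,\ \dots,\ j\geq 0.
\end{equation}
Parts (a) and (c) follow from \eqref{company} and a pair potential, which can be seen as a form of the counting of meetings in \cite{CRRS}.

\begin{proof}[Proof of (a)]
Let $\Gamma$ be the pseudoinverse of the Laplacian of $G$. It is symmetric, and
\[
\sum_yP(x,y)\Gamma(y,z)-\Gamma(x,z)=-\frac{\1_{x=z}-1/N}{\deg x}.
\]
The nonzero eigenvalues of the Laplacian are at least $N^{-2}$, so $|\Gamma(x,z)|\leq N^2$. Thus $\sum_{i<i'}\Gamma(X_i,X_{i'})$ stays in an interval of length $n^2N^2$. A move from $x$ decreases this sum in expectation by
\begin{equation}\label{drift}
\frac1{\deg x}\Big(j-\frac{n-1}N\Big).
\end{equation}
By \eqref{company}, the average of $j$ over a toppling is at least $\frac12$. So if $n\leq N/2$, a step with $k$ moves decreases the sum in expectation by at least $k/N^2$. The expected number of moves is therefore at most $n^2N^4\leq N^6$.
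\end{proof}

\begin{proof}[Proof of (c)]
In the first $t$ steps, let $M$ be the number of moves, $\tau\leq M/2$ the number of topplings, $M_2$ the number of moves with $j\geq2$, and $J$ the sum of $j$ over all moves. At most $\tau$ moves have $j=0$, so $J\geq M-\tau+M_2$. By following the number of occupied vertices and $\sum_x(\eta(x)-2)^+$, we see that at most $\tau+n$ moves land on an empty vertex, and at most $M_2+n$ land on a vertex holding two or more particles.

Suppose that $\tau_0$ of the topplings begin their moves with all neighbouring vertices empty. Each of these produces at least $3/2$ landings on empty vertices in expectation, so $\frac32\E\tau_0\leq\E\tau+n$. In any other toppling, the first two particles land on the same occupied neighbour with probability at least $D^{-2}$. Hence
\[
\E M_2\geq D^{-2}\,\E(\tau-\tau_0)-n\geq\frac{\E\tau}{3D^2}-2n,
\qquad\text{so}\qquad
\E J\geq\Big(\frac12+\frac1{6D^2}\Big)\E M-2n.
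\]
But \eqref{drift} gives $\E J\leq\frac nN\E M+N^5$. So $\E M=O(N^7)$, uniformly in $t$.
\end{proof}

We turn to (b). A vertex can become happy only when a particle lands on it, and the next landing ends its happiness. If the traffic near each vertex were fixed in advance, we would therefore expect at most half of the vertices to be happy. The difficulty is that the traffic is not fixed: activity in a region can go on for a very long time and then die at a lucky moment. The following lemma says that this gains very little. It is also the main tool for Theorem \ref{shape}.

\begin{lemma}\label{main}
There is an absolute constant $C_0$ with the following property. Let $G$ be connected and locally finite, let $W$ be a set of $N$ vertices, and let $V\subset W$ have all its neighbours in $W$, with $b=|W\setminus V|\geq1$. Suppose that
\[
0<\eps\leq\tfrac16\qquad\text{and}\qquad\sum_{x\in W}\frac1{\deg x}\leq\eps^{20}N.
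\]
Let $Z$ contain each vertex of $V$ independently with probability $\frac12+3\eps$. Given a family $\cA$ of subsets of $V$, put
\[
\cA^+=\{A'\subseteq V:\ |A\setminus A'|\leq\eps N\text{ for some }A\in\cA\}.
\]
For $t\geq1$, let $\cE$ be the event that after step $t$ there are at most $N$ particles in $V$, and the set $H$ of happy vertices of $V$ belongs to $\cA$. Then for every schedule,
\[
\Pr(\cE)\leq(12nt)^b\,e^{C_0\eps^2N}\,\Pr(Z\in\cA^+)^{1/2}.
\]
\end{lemma}

\begin{proof}[Proof of (b)]
We may assume $\eps\leq\frac16$, since otherwise the claim is trivial for $C\geq3$. Let $W$ be the whole vertex set and $V=W\setminus\{o\}$. Put $L=\sqrt{C_0+7}$, and let $\cA$ consist of the sets of size at least $(\frac12+(L+4)\eps)N$. Hoeffding's inequality gives $\Pr(Z\in\cA^+)\leq e^{-2L^2\eps^2N}$. By Lemma \ref{main}, the probability that $H\in\cA$ after some step $t\leq e^{\eps^2N}$ is at most
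\[
12N\,e^{(2+C_0-L^2)\eps^2N}\leq e^{-\eps^2N}.
\]
Here we used $\alpha\geq1/N$, which gives $\eps^2N\geq N^{9/10}$. The vertex $o$ accounts for at most $1\leq\eps N$ further happy particles.
\end{proof}

To prove Lemma \ref{main}, we will guess the traffic and integrate over all guesses. The next two lemmas show that few guesses are compatible with conservation of particles. Their proofs are in Section \ref{remaining}. In both, $V$, $W$ and $\eps$ are as in Lemma \ref{main}, and $P_V$ is the restriction of $P$ to $V$.

\begin{lemma}\label{count}
Give each $x\in V$ an infinite stack of arrows, which point to independent uniformly random neighbours of $x$. For $u\in\Z_{\geq0}^V$, take the first $u(x)$ arrows of each stack. For $y\in V$, let $\partial u(y)$ be the number of these arrows that point to $y$, minus $u(y)$. Then for every $s\in\Z^V$,
\[
\E\,\big|\{u:\partial u=s\}\big|\leq\det(I-P_V)^{-1}.
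\]
\end{lemma}

\begin{lemma}\label{det}
We have $\det(I-P_V)^{-1}\leq e^{C_1\eps^{10}N}$ for an absolute constant $C_1$.
\end{lemma}

We now begin the proof of Lemma \ref{main}. Set
\[
K=\eps^{-8},\qquad\beta=\eps^6,\qquad T=nt.
\]
It will be convenient to picture a step as follows. All particles on the toppling vertices are lifted at once, and then they fly one at a time. Each flight lasts an independent exponential time of mean $1$. Equivalently, during a flight from $x$, each neighbour $y$ \emph{catches} the particle at rate $P(x,y)$. In the middle of a step, we call a vertex happy if it holds exactly one particle that is not lifted. Lifting does not change the set of happy vertices. So the following holds, and it is all that we will use about the toppling rule.

\begin{observation}\label{toggle}
No vertex is happy initially. A vertex becomes happy only by catching a particle, and a happy vertex that catches a particle ceases to be happy.
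\end{observation}

The \emph{clock} $\ell(x)$ is the total duration so far of flights from $x$. The \emph{exposure} of $y$ is
\[
\Lambda(y)=\sum_xP(x,y)\ell(x),
\]
so that $y$ catches particles at rate $1$ per unit of exposure. The \emph{trajectory} $\omega$ is the list of moves in the first $t$ steps, together with their durations.

A \emph{guess} is a vector $\lambda\in[0,\infty)^W$. We think of $\lambda(x)$ as exceeding the final value of $\ell(x)$ by a uniform amount in $[0,K]$. Accordingly, for $y\in V$ we define a predicted exposure and a window around it:
\[
\Lambda^*(y)=\sum_xP(x,y)\Big(\lambda(x)-\frac K2\Big),\qquad
I_y=\big[\Lambda^*(y)-\eps^{-1},\ \Lambda^*(y)+\eps\big].
\]

For each guess we construct the process in a different way. For each directed edge $(x,y)$, take a Poisson process $\Pi_{xy}$ of rate $P(x,y)$ on $[0,\infty)$, and call its points \emph{arrows}. For each $y\in V$, take two Poisson processes of rate $1$ on $I_y$, and call their points \emph{plus marks} and \emph{minus marks}. All these processes are independent. During a flight from $x$, a neighbour $y$ behaves as follows.
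\begin{enumerate}
\item If $y\notin V$ or $\Lambda(y)\notin I_y$, then $y$ catches the particle when $\ell(x)$ reaches an arrow of $\Pi_{xy}$.
\item If $y\in V$ and $\Lambda(y)\in I_y$, then the arrows of $\Pi_{xy}$ are \emph{ignored}. Instead, $y$ catches the particle when $\Lambda(y)$ reaches a minus mark, if $y$ is happy, or a plus mark, if it is not.
\end{enumerate}
From now on, $\ell$, $\Lambda$ and $\eta$ denote the values after step $t$.

\begin{observation}\label{law}
For every $\lambda$, this construction gives $\omega$ its correct law. Given $\omega$, the ignored arrows and the arrows of $\Pi_{xy}$ beyond $\ell(x)$ form independent Poisson processes, with the original rates, on the corresponding sets of clock values.
\end{observation}
\begin{proof}
The past determines which Poisson process is in charge of $y$, and each process is read only forwards. So $y$ catches a particle flying from $x$ at rate $P(x,y)$ in every case. The arrows in the second assertion never affect the trajectory, and the sets on which they lie are determined by it.
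\end{proof}

Call $y\in V$ \emph{safe} if $I_y$ contains a mark, and its last mark is a minus mark lying to the left of $\Lambda^*(y)-\eps$. Vertices are safe independently, each with probability
\[
\tfrac12\big(e^{-4\eps}-e^{-2(\eps^{-1}+\eps)}\big)\geq\tfrac12-3\eps.
\]
Let $Z_\lambda$ be the set of vertices of $V$ that are not safe. Since $\cA^+$ is closed under taking supersets, $\Pr(Z_\lambda\in\cA^+)\leq\Pr(Z\in\cA^+)$.

\begin{observation}\label{safe}
If $y$ is safe and $|\Lambda(y)-\Lambda^*(y)|\leq\eps$, then $y\notin H$.
\end{observation}
\begin{proof}
Suppose that the last mark is at a positive position. By Observation \ref{toggle}, $y$ is not happy just after its exposure passes this minus mark. Its exposure then stays in $I_y$ and meets no further mark, so $y$ catches nothing more. If the last mark is at a negative position, then for the same reason $y$ never catches a particle.
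\end{proof}

So the marks control happiness. The arrows, which are independent of the marks, will tell us whether the guess is plausible. Let $\eta_0$ be the initial configuration, and for $y\in V$ put
\[
s_\lambda(y)=\eta_0(y)+\sum_x\Pi_{xy}[0,\lambda(x)]-\sum_z\Pi_{yz}[0,\lambda(y)].
\]
Let $c_y=\sum_xP(x,y)$, and note that $\sum_{y\in V}c_y\leq N$. For $s\in\Z^V$ define
\[
\Delta(s)=\sum_{y\in V}\dist\Big(s(y),\ \big[\tfrac K2c_y-K,\ \tfrac K2c_y\big]\Big).
\]
Let $m$ be the total number of marks, and put
\[
Y_\lambda=e^{-\beta\Delta(s_\lambda)}\,e^{2\beta m}\,\1\{Z_\lambda\in\cA^+\},
\qquad
\cL=\{\lambda:\lambda(x)\leq2T+K\text{ for all }x\in W\setminus V\}.
\]
We bound the integral of $\E Y_\lambda$ over $\cL$ from both sides.

\begin{observation}\label{upper}
\[
\int_\cL\E Y_\lambda\,d\lambda\leq(3T)^bK^Ne^{(C_1+6)\eps^2N}\,\Pr(Z\in\cA^+)^{1/2}.
\]
\end{observation}
\begin{proof}
The first factor of $Y_\lambda$ depends only on the arrows, and the others depend only on the marks. As $m$ is Poisson with mean at most $4N/\eps$, the Cauchy--Schwarz inequality gives
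\[
\E\big(e^{2\beta m}\1\{Z_\lambda\in\cA^+\}\big)\leq e^{16\eps^5N}\Pr(Z\in\cA^+)^{1/2}\leq e^{\eps^2N}\Pr(Z\in\cA^+)^{1/2}.
\]

For the first factor, fix the coordinates of $\lambda$ outside $V$, and condition on the arrows leaving $W\setminus V$. The arrows leaving a vertex $x\in V$ form a Poisson process of rate $1$. Their directions are independent of their positions and form a stack as in Lemma \ref{count}. If $u(x)$ is the number of these arrows in $[0,\lambda(x)]$, then $s_\lambda$ is $\partial u$ plus a fixed vector. The set of $\lambda|_V$ that produce a given $u$ is a box of expected volume $1$, independent of the stacks. So Lemmas \ref{count} and \ref{det} give
\[
\int_\cL\Pr(s_\lambda=s)\,d\lambda\leq(2T+K)^be^{C_1\eps^2N}\leq(3TK)^be^{C_1\eps^2N}
\]
for every $s\in\Z^V$. Finally,
\[
\sum_{s\in\Z^V}e^{-\beta\Delta(s)}\leq(K+3+2/\beta)^{|V|}\leq K^{|V|}e^{5\eps^2N}.\qedhere
\]
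\end{proof}

\begin{observation}\label{lower}
\[
\int_\cL\E Y_\lambda\,d\lambda\geq\tfrac14K^Ne^{-16\eps^2N}\Pr(\cE).
\]
\end{observation}
\begin{proof}
At most $T$ moves are made, and their durations are independent of the moves. So by Markov's inequality, with probability at least $\frac12\Pr(\cE)$ both $\cE$ and $\sum_x\ell(x)\leq2T$ hold. Fix such a trajectory $\omega$. Put $\lambda=\ell|_W+r$, where $r$ is uniform in $[0,K]^W$, and note that $\lambda\in\cL$. We average over $r$, and over the conditional law given $\omega$ of the construction with guess $\lambda$. We claim that then
\begin{equation}\label{claim}
\Pr\big(Y_\lambda\geq e^{-16\eps^2N}\big)\geq\tfrac12.
\end{equation}
Since the law of $\omega$ does not depend on $\lambda$, the observation follows from \eqref{claim} by Fubini's theorem.

We have $\Lambda^*(y)-\Lambda(y)=\sum_xP(x,y)(r(x)-K/2)$, and therefore
\begin{equation}\label{variance}
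\sum_{y\in V}\E\big(\Lambda^*(y)-\Lambda(y)\big)^2\leq\frac{K^2}{12}\sum_{x\in W}\frac1{\deg x}\leq\frac{\eps^4N}{12}.
\end{equation}
So with probability at least $\frac34$, at most $\eps N$ vertices have $|\Lambda^*(y)-\Lambda(y)|>\eps$. In that case Observation \ref{safe} gives $|H\setminus Z_\lambda|\leq\eps N$, so $Z_\lambda\in\cA^+$.

Next, define $s_\ell$ like $s_\lambda$, using the same arrows but with $\ell$ in place of $\lambda$. Let $m'$ be the number of ignored arrows. By Observation \ref{law}, $\E m'\leq\sum_y|I_y|\leq2N/\eps$. The vectors $s_\ell$ and $\eta|_V$ differ only because of ignored arrows and of catches made at marks. Each of these changes at most two coordinates by one, so
\[
\sum_{y\in V}|s_\ell(y)|\leq N+2m+2m'.
\]
Given $r$, Observation \ref{law} shows that $s_\lambda(y)-s_\ell(y)$ is a difference of two Poisson variables, with means $\sum_xP(x,y)r(x)\leq Kc_y$ and $r(y)\leq K$. Write
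\[
s_\lambda(y)-s_\ell(y)=\tfrac K2c_y-r(y)+\zeta(y).
\]
Then $\E|\zeta(y)|\leq\sqrt{Kc_y}+\sqrt K+\E|\Lambda^*(y)-\Lambda(y)|$. By \eqref{variance} and Cauchy--Schwarz, $\sum_y\E|\zeta(y)|\leq3\sqrt KN$. Since $0\leq r(y)\leq K$, we have
\[
\Delta(s_\lambda)-2m\leq N+2m'+\sum_{y\in V}|\zeta(y)|.
\]
The right side has mean at most $4\sqrt KN$, so it is at most $16\sqrt KN$ with probability at least $\frac34$. As $\beta\sqrt K=\eps^2$, this proves \eqref{claim}.
\end{proof}

Observations \ref{upper} and \ref{lower} together prove Lemma \ref{main}, with $C_0=C_1+22$. This completes the proof of Theorem \ref{threshold}.\qed

\section{Proof of Theorem \ref{shape}}
Put $R=n^{1/d}$. In this section, asymptotic notation may depend on $d$ and $\cS$, but not on the schedule. Lemma \ref{main} will show that the particles cannot fill much more than half of $RB$. The next lemma, proved in Section \ref{remaining}, shows that they do not spread further than this forces them to.

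\begin{lemma}\label{contain}
W.h.p.\ the process stops within $n^4$ steps, and all but $o(n)$ of the particles finish in $RB$.
\end{lemma}

Let $\eps=D^{-1/20}$. We may assume $\eps\leq\frac16$, since otherwise the bound in the theorem is trivial for $C\geq20$. Let $W=\Z^d\cap RB$, let $V$ be the set of vertices of $W$ with all their neighbours in $W$, and let $t=n^4$. Then
\[
N=(2+o(1))n,\qquad b=O(R^{d-1}),\qquad(12nt)^b=e^{o(n)}.
\]
Let $H$ and $Z$ be as in Lemma \ref{main}. By Lemma \ref{contain}, w.h.p.
\begin{equation}\label{good}
\text{the process has stopped by step $t$,}\quad|\cO\,\triangle\,H|=o(n),\quad|H|\geq(\tfrac12-\eps)N.
\end{equation}

Give the subsets of $V$ the metric $|A\,\triangle\,A'|$, and put $L=2\sqrt{C_0+1}$. We claim that, uniformly over all families $\cA$,
\begin{equation}\label{strassen}
\Pr(H\in\cA)\leq\Pr\big(\dist(Z,\cA)\leq(L+7)\eps N\big)+o(1).
\end{equation}
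By \eqref{good}, we may assume that $\cA$ is nonempty and that all its members have size at least $(\frac12-\eps)N$. Let $f(Z)=\dist(Z,\cA)$.

\medskip
\noindent\textbf{Case 1:} $\E f(Z)\leq(L+6)\eps N$.\\
By the bounded differences inequality, the probability on the right of \eqref{strassen} is at least $1-e^{-2\eps^2N}$, so \eqref{strassen} holds.

\medskip
\noindent\textbf{Case 2:} $\E f(Z)>(L+6)\eps N$.\\
If $A\in\cA$ and $|A\setminus Z|\leq\eps N$, then
\[
f(Z)-|Z|\leq|A\,\triangle\,Z|-|Z|=2|A\setminus Z|-|A|\leq(3\eps-\tfrac12)N.
\]
This is at least $L\eps N$ below the mean of $f(Z)-|Z|$, a function which changes by at most $2$ when one vertex is added or removed. So $\Pr(Z\in\cA^+)\leq e^{-L^2\eps^2N/2}$ by the bounded differences inequality. A stopped configuration has at most $N$ particles in $V$. Hence Lemma \ref{main} and \eqref{good} give $\Pr(H\in\cA)\leq e^{o(n)-\eps^2N}+o(1)$, and \eqref{strassen} holds again.

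\medskip
Strassen's theorem \cite{Strassen} states that if random elements $H,Z$ of a finite metric space satisfy $\Pr(H\in\cA)\leq\Pr(\dist(Z,\cA)\leq r)+\delta$ for all $\cA$, then they can be coupled so that $\Pr(\dist(H,Z)>r)\leq\delta$. Thus we can arrange that $|H\,\triangle\,Z|\leq(L+7)\eps N$ w.h.p. We can also couple $Z$ with a uniformly random subset $Z_0$ of $W$ so that $|Z\,\triangle\,Z_0|\leq4\eps N+b$ w.h.p. Together with \eqref{good}, this proves Theorem \ref{shape}.\qed

\section{Remaining proofs}\label{remaining}
We still owe the proofs of Lemmas \ref{count}, \ref{det} and \ref{contain}. Note that $P_V$ is similar to a symmetric matrix. Its spectral radius is less than $1$, because a random walk eventually leaves $V$.

The stacks in Lemma \ref{count} are those of Diaconis and Fulton \cite{DF}, and the determinant is the one that arises from cycle popping in Wilson's algorithm \cite{Wilson}.

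\begin{proof}[Proof of Lemma \ref{count}]
First let $s=0$. The probability that $\partial u=0$ is the coefficient of $\prod_xz_x^{u(x)}$ in $\prod_{x\in V}\big(\sum_{y\in V}P(x,y)z_y\big)^{u(x)}$. MacMahon's master theorem \cite{MacMahon} says that the sum of these coefficients over $u$, with weights $q^{\sum_xu(x)}$, is the power series of $\det(I-qP_V)^{-1}$. Its radius of convergence exceeds $1$, and setting $q=1$ proves this case.

For general $s$, start with $v=0$. As long as some $y$ has $\partial v(y)>s(y)$, choose one by a fixed rule and increase $v(y)$ by one, revealing the next arrow at $y$. If $\partial u=s$, then $v\leq u$ throughout. Indeed, if $v\leq u$ and $v(y)=u(y)$, then $\partial v(y)\leq\partial u(y)=s(y)$, so $y$ is not chosen.

So if there is any solution, the procedure halts at a vector $v$ that lies below all solutions and has $\partial v\leq s$. Given what has been revealed, the remaining arrows form fresh stacks. Let $\partial'$ be their operator. Each solution $u$ satisfies $\partial'(u-v)=s-\partial v\geq0$. But the coordinates of $\partial'(u-v)$ sum to at most $0$, so $\partial'(u-v)=0$. The case $s=0$ now bounds the expected number of solutions.
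\end{proof}

When $W$ is the whole graph and $b=1$, Lemma \ref{det} is a lower bound on the number of spanning trees, of the type proved by Alon \cite{Alon} and Kostochka \cite{Kostochka}. Inequality \eqref{eigen} below is a version of a bound of Lyons and Oveis Gharan \cite{LO}. We prove what we need directly.

\begin{proof}[Proof of Lemma \ref{det}]
Let $\theta_1\geq\theta_2\geq\cdots$ be the eigenvalues of $P_V$. We first show that
\begin{equation}\label{eigen}
(1-\theta_i)^{-1}\leq512(N/i)^3.
\end{equation}
Delete each vertex of $V$ independently with probability $p=i/(4N)$, and let $U$ be the set that remains. For $x\in U$, the diagonal entry $(I-P_U)^{-1}(x,x)$ is $\deg x$ times the effective resistance from $x$ to $U^c$. Condition on $x\in U$, and let $q$ be the number of neighbours of $x$ in $U^c$. Then $q$ dominates a $\mathrm{Binomial}(\deg x,p)$ variable.

If $q\geq1$, the resistance is at most $1/q\leq2/(q+1)$. Since $\E\frac1{q+1}\leq\frac1{p\deg x}$, this case contributes at most $2/p$ to the expected entry. If $q=0$, the resistance is at most $\dist(x,U^c)$. This has conditional mean at most $1+1/p$, as we see by following a shortest path from $x$ to $V^c$. So this case contributes at most $\deg x\,(1-p)^{\deg x}(1+1/p)\leq2/p^2$.

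Hence $\E\operatorname{tr}(I-P_U)^{-1}\leq4N/p^2$. By Markov's inequality, some $U$ has $|V\setminus U|\leq i/2$ and $\operatorname{tr}(I-P_U)^{-1}\leq16N/p^2$. By interlacing, $P_U$ has at least $i/2$ eigenvalues that are at least $\theta_i$. So $\frac i2(1-\theta_i)^{-1}\leq16N/p^2$, which is \eqref{eigen}.

Now $\sum_i\theta_i=0$, and
\[
\sum_i\theta_i^2=\sum_{x,y\in V}P(x,y)P(y,x)\leq\sum_{x,y\in V}P(x,y)^2\leq\eps^{20}N.
\]
In particular, the number $k$ of eigenvalues above $\frac12$ is at most $4\eps^{20}N$. Using $-\log(1-\theta)\leq\theta+\theta^2$ for $\theta\leq\frac12$, we get
\[
-\log\det(I-P_V)\leq\eps^{20}N+\sum_{i\leq k}\log\big(512(N/i)^3\big)\leq\eps^{20}N+O(\sqrt{kN})=O(\eps^{10}N).\qedhere
\]
\end{proof}

For Lemma \ref{contain} we compare the potential of the particles with that of a uniform ball, as is usual for aggregation models (see \cite{LP}). We do this by means of a truncated form of the pair potential used for Theorem \ref{threshold}(a).

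\begin{proof}[Proof of Lemma \ref{contain}]
By \cite[Sections 4.3 and 4.4]{LL}, there is an even function $g$ on $\Z^d$ with
\begin{equation}\label{green}
g-Pg=\1_{\{0\}},\qquad g(x)=\bar g(x)+O(|x|^{-d}),
\end{equation}
where $\bar g(x)$ is a positive multiple of $-\|x\|$, $-\log\|x\|$ or $\|x\|^{2-d}$ for $d=1$, $d=2$ or $d\geq3$ respectively. (It is the Green function, or a constant minus the potential kernel.) In particular, first differences of $g$ are $O(|x|^{1-d})$ and second differences are $O(|x|^{-d})$.

Fix $\kappa>1$ and $0<\gamma<1$, and put $a=\gamma R^2$. Let $\mu$ be the uniform measure of total mass $n$ on $\Z^d\cap\kappa RB$. For large $n$ we have $\mu\leq\rho$, for a constant $\rho=\rho(\kappa)<\frac12$. Define
\[
h=g*(\mu-\eta),\qquad\text{so that}\qquad h-Ph=\mu-\eta.
\]
Initially $h$ equals $h_0=g*\mu-ng$. By Newton's theorem, the average of $\bar g$ over $x+\kappa B$ is at most $\bar g(x)$, with equality when $x\notin\kappa B$. Using \eqref{green} and comparing sums with integrals, we obtain
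\begin{equation}\label{initial}
\sup_{z\notin\kappa RB}|h_0(z)|=o(R^2),\qquad
\sum_{z\in\kappa RB}h_0(z)^+=o(R^{d+2}),\qquad
\sum_{z\in\kappa RB}|h_0(z)|=O(R^{d+2}).
\end{equation}

Let $\Omega=\{z\in\Z^d:|z|\leq R^{d/2+5/4}\}$. Halt the process after $n^4$ steps, or at the end of the first step in which a particle leaves $\Omega$ if that is sooner. Let $M$ be the number of moves made. A move from $x\in\Omega$ to a random neighbour $x'$ adds $\xi(z)=g(z-x)-g(z-x')$ to $h(z)$, where
\begin{equation}\label{noise}
\E\xi(z)=\1_{z=x},\qquad\sup_z|\xi(z)|=O(1),\qquad\sum_{z\in\Omega}\xi(z)^2=O(R^{7/4})=o(a).
\end{equation}

Let $F$ be the convex $C^1$ function that vanishes on $(-\infty,-3a]$, has $F''=1/a$ on $(-3a,-2a)$, and has $F'=1$ on $[-2a,\infty)$. Put
\[
\Phi=\sum_z\mu(z)F(h(z))-\sum_{i=1}^nF(h(X_i))=\sum_z(h-Ph)(z)\,F(h(z)).
\]
Since $\mu-\eta$ has total mass zero, $h$ is bounded and its differences are $O(|z|^{-d})$ as $z\to\infty$. So summation by parts leaves no boundary term, and
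\[
\Phi=\tfrac12\sum_{z,z'}P(z,z')\big(h(z)-h(z')\big)\big(F(h(z))-F(h(z'))\big)\geq0.
\]
Since $0\leq F(s)\leq s^++3a$, \eqref{initial} shows that initially $\Phi\leq(3\gamma+o(1))R^{d+2}$.

Consider a move from $x$ with $j$ other particles at $x$, and let $\phi=F'(h(x))$ just before the move. There are three contributions to the change in $\Phi$.
\begin{itemize}
\item By \eqref{noise} and Taylor's theorem, $\sum_z\mu(z)F(h(z))$ increases in expectation by at most $\rho\phi+o(1)$.
\item By convexity, the sum of $F(h(X_i))$ over the particles that do not move increases in expectation by at least $j\phi$.
\item The new value of $h$ at the moving particle is $h(x')+g(x'-x)-g(0)$, which has mean $Ph(x)-1=h(x)+j-\mu(x)$. By convexity, its term increases in expectation by at least $(j-\rho)\phi$.
\end{itemize}
So $\Phi$ decreases in expectation by at least $(1-2\rho)\phi+(2j-1)\phi-o(1)$. By \eqref{company}, $2j-1\geq1$ for all moves of a toppling but the last, and $2j-1\geq-1$ for the last. The values of $\phi$ for the last two moves differ by $O(1/a)$. Thus the terms $(2j-1)\phi$ of a toppling sum to at least $-o(1)$. Call a move from $x$ \emph{deep} if $h(x)<-2a$ just before it. All other moves have $\phi=1$, so
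\begin{equation}\label{shallow}
(1-2\rho)\,\E(\text{number of moves that are not deep})\leq(3\gamma+o(1))R^{d+2}+o(1)\,\E M.
\end{equation}

To count the deep moves from a set $A\subseteq\Omega$, consider $\sum_{z\in A}F(-h(z)-4a)$. This sum is nonnegative. By \eqref{noise}, a deep move from $A$ decreases it in expectation by at least $1-o(1)$, and any other move increases it in expectation by at most $o(1)$. Since $F(-s-4a)\leq(-s-a)^+$, we get
\begin{equation}\label{deep}
\E(\text{number of deep moves from }A)\leq\sum_{z\in A}(-h_0(z)-a)^++o(1)\,\E M.
\end{equation}
By \eqref{initial}, the sum on the right is $O(R^{d+2})$ for $A=\Omega$, and it vanishes for $A=\Omega\setminus\kappa RB$ when $n$ is large. The first choice, with \eqref{shallow}, gives $\E M=O(R^{d+2})$. The second choice, with \eqref{shallow} and the fact that $\gamma$ is arbitrary, then gives
\begin{equation}\label{outside}
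\E(\text{number of moves from outside }\kappa RB)=o(R^{d+2}).
\end{equation}

Each move increases $\sum_i|X_i|^2$ by a constant in expectation. So we halt because a particle leaves $\Omega$ with probability $O(R^{d+2}/R^{d+5/2})=o(1)$. Since $R^{d+2}\leq n^3$, we also reach $n^4$ steps with probability $o(1)$. So w.h.p.\ the process stops before we halt it.

Finally, let $\psi(x)$ be the squared Euclidean distance from $x$ to $\kappa^2RB$. Its gradient is $2$-Lipschitz, so $P\psi-\psi=O(1)$ everywhere. Moreover $P\psi-\psi=0$ on $\kappa RB$ for large $n$. By \eqref{outside}, the final positions satisfy $\E\sum_i\psi(X_i)=o(R^{d+2})$, so the expected number of particles outside $\kappa^3RB$ is $o(n)$. When the process has stopped, at most $(2\kappa^{3d}-2+o(1))n$ particles lie in $\kappa^3RB\setminus RB$. As $\kappa>1$ was arbitrary, the lemma follows.
\end{proof}

\end{document}
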